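\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\bG}{\mathbf{G}}\newcommand{\bH}{\mathbf{H}}\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}\newcommand{\bM}{\mathbf{M}}\newcommand{\bT}{\mathbf{T}}
\newcommand{\bS}{\mathbf{S}}\newcommand{\bC}{\mathbf{C}}
\newcommand{\cE}{\mathcal{E}}\newcommand{\cH}{\mathcal{H}}\newcommand{\cO}{\mathcal{O}}
\newcommand{\fS}{\mathfrak{S}}\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Irr}{Irr}\DeclareMathOperator{\soc}{soc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{cora}[thma]{Corollary}
\newtheorem{quesa}[thma]{Question}

\begin{document}

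\title[Simple modules in the AR-quiver of wild blocks]{Simple modules in the Auslander--Reiten quiver of wild blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if $p\geq 17$, then every simple module in a wild $p$-block of any finite group lies at the end of its Auslander--Reiten component. For all odd $p$ we reduce the problem to quasi-simple groups. For $p\geq 7$ only finitely many quasi-simple groups can be exceptions, whereas for $p=5$ infinitely many are.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$ and let $G$ be a finite group. By a theorem of Erdmann \cite{Erd95}, each component of the stable Auslander--Reiten quiver of a wild block of $kG$ has tree class $A_\infty$, and so has an end. A simple module lies at that end exactly when its projective cover has an indecomposable heart. We call a block a \emph{Kawata block} if it is wild and has a simple module which does not lie at the end of its component.

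\begin{quesa}\label{Q}
Which blocks of finite groups are Kawata blocks?
\end{quesa}

There are none in $p$-solvable groups \cite{Kaw97}, in groups of Lie type in the defining characteristic \cite{KMU01}, or among the blocks of weight at least $3$ of the symmetric groups and their covers \cite{BU01}. A principal block with abelian defect groups is not a Kawata block if $p=2$, by Kawata, Michler and Uno \cite{KMU00}, or if $p=3$, by Koshitani and Lassueur \cite[Theorem E]{KL19}. The latter paper, which is our starting point, also reduces the case of principal blocks with abelian defect groups to simple groups for every odd $p$. On the other hand, the principal $5$-block of $F_4(2)$ and a faithful $3$-block of $2.Ru$ are Kawata blocks \cite[\S4]{KMU01}.

Our main result answers Question~\ref{Q} for all but six primes, with no hypothesis on the group, the block or its defect groups.

\begin{thma}\label{thm:main}
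Let $p\geq 17$. Then every simple module in a wild $p$-block of a finite group lies at the end of its Auslander--Reiten component. Equivalently, in a $p$-block with non-cyclic defect groups the hearts of all projective indecomposable modules are indecomposable.
\end{thma}

The first step is a reduction theorem for arbitrary blocks.

\begin{thma}\label{thm:red}
Let $N\trianglelefteq G$, and let $B$ be a block of $kG$ covering a block $b$ of $kN$.
\begin{enumerate}[\rm(a)]
\item If $B$ is a Kawata block and $b$ is wild, then $b$ is a Kawata block. For odd $p$ it suffices that $b$ has positive defect.
\item If $p\nmid|G:N|$, then $B$ is a Kawata block if and only if $b$ is.
\item If $p$ is odd and $G$ has a Kawata block, then so does a quasi-simple group $L$ such that $L/Z(L)$ is a section of $G$.
\end{enumerate}
\end{thma}

Part (b) removes the assumptions that $G/N$ is solvable and $1_B=1_b$ from \cite[Theorem B]{KL19}, and adds the converse. For non-periodic modules compare \cite[Lemmas 1.4 and 1.5]{KMU00}. The second step concerns the quasi-simple groups.

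\begin{thma}\label{thm:qs}
Let $p\geq 5$ and let $L$ be a quasi-simple group with a Kawata $p$-block. Then one of the following holds:
\begin{enumerate}[\rm(i)]
\item $p\leq 13$ and $L/Z(L)$ is a sporadic group of order divisible by $p^2$;
\item $L$ is an exceptional covering group of $F_4(2)$ or ${}^2E_6(2)$ with $p\in\{5,7\}$, or of $G_2(4)$ or $\Omega_8^+(2)$ with $p=5$;
\item $p=5$, and $L=F_4(q)$ with $(q^2+1)_5=5$, or $L={}^2F_4(q^2)'$ with $(q^4+1)_5=5$;
\item $p=5$ and $L=E_8(q)$ with $5\nmid q$.
\end{enumerate}
Moreover, there is an integer $e$ such that the principal $5$-block of $F_4(q)$ is a Kawata block for every prime power $q\equiv 2\pmod{5^e}$.
\end{thma}

Thus only finitely many quasi-simple groups have a Kawata block for some $p\geq 7$, and the bound $7$ in this statement is optimal. For principal blocks we obtain the following.

\begin{cora}\label{cor:principal}
Suppose that the principal $p$-block of $G$ is a Kawata block.
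\begin{enumerate}[\rm(a)]
\item If $p\geq5$, then $G/O_{p'}(G)$ is almost simple, with socle as in Theorem~\ref{thm:qs}{\rm(i), (iii)} or {\rm(iv)}.
\item If $G$ has abelian Sylow $p$-subgroups, then $p\in\{5,7,11\}$ and $O^{p'}(G/O_{p'}(G))$ is one of the following groups: $J_2$, $He$, $Suz$, $Fi_{22}$, $Fi_{23}$, $Fi_{24}'$ or a group in {\rm(iii)} if $p=5$; $Th$, $Co_1$ or the Baby Monster if $p=7$; the Monster if $p=11$.
\end{enumerate}
\end{cora}

Apart from the groups $F_4(q)$ just mentioned, we do not decide which of the groups in (i)--(iv) really have Kawata blocks, and we do not treat quasi-simple groups for $p\leq3$. In particular the bound $17$ may not be optimal: only the Monster remains to be examined for $p=13$, and only the Monster and $J_4$ for $p=11$.

The proof of Theorem~\ref{thm:qs}, and hence those of Theorem~\ref{thm:main} and Corollary~\ref{cor:principal}, uses the classification of finite simple groups, the unitriangularity theorem of Brunat, Dudas and Taylor \cite{BDT20}, and two theorems from recent preprints of Eteve \cite{Ete25,Ete26}. The last three results are stated in Section~5. Theorem~\ref{thm:red} depends on none of these.

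Section~2 turns Kawata's criterion into a statement about ordinary characters. Theorem~\ref{thm:red} is proved in Section~3. Sections~4 and~5 deal with alternating groups and groups of Lie type, and Section~6 completes the proofs.

\section{Notation and preliminary results}

Modules are finitely generated right modules, and $(K,\cO,k)$ is a sufficiently large $p$-modular system. Let $J=J(kG)$. For a simple module $S$ we write $P(S)$ for its projective cover, $\cH(S)=P(S)J/\soc P(S)$ for the heart of $P(S)$, and $\Pi_S$ for the ordinary character of the lift of $P(S)$. A wild block is a Kawata block if and only if some $\cH(S)$ is decomposable. In that case $\cH(S)$ has two indecomposable summands, and they lie on different rows of their component. Being a Kawata block is a Morita invariant. For odd $p$, a block is wild if and only if its defect groups are not cyclic.

\begin{thm}\label{thm:known}
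A block $B$ of $kG$ is not a Kawata block in any of the following cases:
\begin{enumerate}[\rm(a)]
\item $O_p(G)\neq1$ \cite[Theorem 2.1]{Kaw97};
\item $G$ is a perfect group of Lie type in characteristic $p$ and $B$ has full defect \cite{KMU01};
\item $p$ is odd, $G$ is a symmetric group or a double cover of one, and $B$ has weight at least $3$ \cite[\S5]{BU01}.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem 1.5]{Kaw97}, \cite[Corollary 2.5]{KL19}}]\label{thm:kaw}
A Kawata block has pairwise non-isomorphic simple modules $S_1,\dots,S_n$, with $n\geq2$, such that:
\begin{enumerate}[\rm(a)]
\item for $2\leq i\leq n$ the module $P(S_i)$ is uniserial of length $n+1$, with composition factors $S_i,S_{i+1},\dots,S_n,S_1,\dots,S_i$ from top to bottom;
\item $\cH(S_1)=U\oplus V$, where $U\cong P(S_2)/P(S_2)J^{n-1}$ and $V\neq0$.
\end{enumerate}
\end{thm}

We keep this notation whenever a Kawata block is given, and read the indices modulo $n$. A block containing a simple module with cyclic vertices has cyclic defect groups \cite{Erd77}, so no $S_i$ has cyclic vertices.

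\begin{lem}\label{lem:char}
There are $\psi,\chi_2,\dots,\chi_n\in\Irr(G)$ such that $\Pi_{S_i}=\chi_i+\psi$ for $2\leq i\leq n$. Modulo $p$, the character $\chi_i$ reduces to $S_i$ and $\psi$ reduces to $S_1+\dots+S_n$. In particular $\chi_i(1)<\psi(1)$.
\end{lem}

\begin{proof}
As $\Pi_{S_i}$ has norm $2$, it is a sum of two distinct irreducible characters. Each is afforded by a quotient lattice of the lift of $P(S_i)$, whose reduction is a quotient of $P(S_i)$. Since $S_{i+1}$ occurs only once in the uniserial module $P(S_i)$, one of these two quotients is simple. The other then contains each $S_j$ once. Let $\psi$ be the character of this second lattice for $i=2$. By Brauer reciprocity $\psi$ is a constituent of every $\Pi_{S_i}$.
\end{proof}

From now on $\chi$ denotes any one of the $\chi_i$. The next lemma allows us to exclude a pair $(\chi,\psi)$ even when $\chi+\psi$ vanishes on all $p$-singular elements.

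\begin{lem}\label{lem:split}
Let $X$ be an $\cO G$-lattice whose indecomposable summands have cyclic vertices. If $\chi$ is a constituent of the character of $X$, then so is $\psi$.
\end{lem}

\begin{proof}
Suppose that $\chi=\chi_i$ occurs and $\psi$ does not. Let $\Lambda$ be the image of $\cO G$ in $\mathrm{End}_{\cO}(X)$, let $\epsilon\in K\Lambda$ be the central idempotent of $\chi$, and let $f\in\Lambda$ be the image of a primitive idempotent belonging to $S_i$. Only $\chi$ and $\psi$ contain $S_i$ modulo $p$, so $f=f\epsilon$. As $S_i$ is the only simple $\Lambda\epsilon$-module, $f$ generates $\Lambda\epsilon$ as an ideal. Hence $\epsilon\in\Lambda f\Lambda\subseteq\Lambda$, and $X\epsilon$ is a direct summand of $X$. Since $\mathrm{Ext}^1_{kG}(S_i,S_i)=0$, the reduction of $X\epsilon$ is a direct sum of copies of $S_i$. So $S_i$ has cyclic vertices, a contradiction.
\end{proof}

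\section{Reduction to quasi-simple groups}

\begin{prop}\label{prop:descent}
Let $N\trianglelefteq G$ and let $B$ be a Kawata block of $kG$ covering a block $b$ of $kN$ of positive defect. Then $S_1,\dots,S_n$ are relatively $N$-projective, the defect groups of $b$ are not cyclic, and the projective cover of some simple $b$-module has a decomposable heart.
\end{prop}

\begin{proof}
Put $I=J(kN)kG$ and $A=kG/I$. The algebra $A$ is a crossed product of $kN/J(kN)$ with $G/N$. It is symmetric: the sum of the matrix traces on $kN/J(kN)$ is $G$-invariant, and its extension by zero on the non-trivial cosets is a symmetrising form. Each $I^j/I^{j+1}$ is induced from a semisimple $kN$-module, and so is a projective $A$-module. Hence so is $PI^j/PI^{j+1}$ for every projective $kG$-module $P$.

Let $P=P(S_i)$ with $i\geq2$. A non-zero layer $PI^j/PI^{j+1}$ is a uniserial projective $A$-module, so its top and socle are isomorphic. Since $b$ has positive defect, $PI\neq0$. So no layer contains $S_i$ twice, and all non-zero layers are simple. Thus $PI^j=PJ^j$ for all $j$, and $S_1,\dots,S_n$ are projective and injective $A$-modules. In particular each $S_i$ is a summand of a module induced from a simple $b$-module. This proves the first two assertions. It also shows that the radical and the socle of $P(S_1)$ are the same over $kG$ and over $kN$.

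Let $V_i$ be a simple summand of $S_i{\downarrow}_N$ and let $m_i$ be the length of $S_i{\downarrow}_N$. Then $P(S_i){\downarrow}_N$ is a direct sum of $m_i$ conjugates of $P(V_i)$. So for $i\geq2$ and $0\leq j\leq n$, the layer $P(V_i)J(kN)^j/P(V_i)J(kN)^{j+1}$ is a sum of $m_{i+j}/m_i$ conjugates of $V_{i+j}$. It follows that $m_2=\dots=m_n=:m$ and $m_1=cm$ for an integer $c$.

Assume that $\cH(X)$ is indecomposable for each simple $b$-module $X$. The same then holds in the conjugates of $b$. Now $(U\oplus V){\downarrow}_N$ is a sum of $cm$ conjugates of $\cH(V_1)$, while $U{\downarrow}_N$ is a sum of $m$ uniserial modules. Therefore $c\geq2$, and $\cH(V_1)$ is uniserial with composition factors conjugate to $V_2,\dots,V_n$. If $n=2$, then $\cH(V_2)$ is semisimple of length $c$, a contradiction.

So $n\geq3$. The module $P(V_1)$ is uniserial, and for $i\geq2$ the only non-simple layer of $P(V_i)$ occurs at $j=n+1-i$. Hence no two of $V_1,\dots,V_n$ are conjugate, and every $\Pi_{V_i}$ has norm $2$. We may take $V_3$ to be the top of the radical of $P(V_2)$. Let $X\oplus Y$ be a summand of the non-simple layer of $P(V_2)$, with $X$ and $Y$ simple. Then $X$ and $Y$ also occur in $P(V_3)$. Two distinct characters of norm $2$ have scalar product at most $1$. So $X\not\cong Y$, and $\langle\Pi_X,\Pi_Y\rangle=0$ by the structure of $P(V_1)$. All other scalar products between distinct members of $\{\Pi_{V_2},\Pi_{V_3},\Pi_X,\Pi_Y\}$ equal $1$.

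Write $\Pi_{V_2}=\alpha+\beta$ and $\Pi_{V_3}=\alpha+\gamma$ with $\alpha,\beta,\gamma\in\Irr(N)$. One of $\Pi_X,\Pi_Y$, say $\Pi_X$, does not contain $\alpha$, and so equals $\beta+\gamma$. Then $2\alpha=\Pi_{V_2}+\Pi_{V_3}-\Pi_X$ vanishes on all $p$-singular elements. Thus $\alpha$ has defect zero, a contradiction.
\end{proof}

We also use the two Fong reductions, in the following standard form: a block of $kG$ covering a block of defect zero of $N\trianglelefteq G$ is Morita equivalent to a block of a central $p'$-extension of a subgroup of $G/N$.

\begin{proof}[Proof of Theorem~\ref{thm:red}]
Part (a) follows from Proposition~\ref{prop:descent}.

(b) The two blocks have isomorphic defect groups, so one implication follows from (a). Conversely, let $S$ be a simple $b$-module with $\cH(S)=U\oplus V$ decomposable, and let $\tilde S$ be a simple $B$-module lying over $S$. Radicals and socles commute with restriction to $N$, so $\cH(\tilde S){\downarrow}_N$ is a sum of conjugates of $U\oplus V$. The modules $U$ and $V$ lie on different rows and hence are not conjugate. But an indecomposable $kG$-module is relatively $N$-projective, so the indecomposable summands of its restriction to $N$ are all conjugate. Thus $\cH(\tilde S)$ is decomposable.

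(c) Among the groups $L$ which have a Kawata block and for which $L/Z(L)$ is isomorphic to a section of $G$, choose one with $(|L:Z(L)|,|L|)$ lexicographically minimal. By Theorem~\ref{thm:known}(a), $Z(L)$ is a $p'$-group, so $L\neq Z(L)$. Let $M$ be a maximal normal subgroup containing $Z(L)$. By (a) and minimality, the Kawata block covers a block of defect zero of $M$. The Fong reductions and minimality then give $M=Z(L)$. So $L/Z(L)$ is non-abelian simple, and $[L,L]$ is quasi-simple of $p'$-index. By (b) and minimality, $L=[L,L]$.
\end{proof}

\section{Alternating groups and their double covers}

\begin{prop}\label{prop:alt}
For $p\geq5$, the alternating groups and their double covers have no Kawata blocks.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:red}(b) and Theorem~\ref{thm:known}(c), it suffices to consider a block of weight $2$ of a symmetric group $\fS_l$ or of a double cover. For $\fS_l$ all diagonal Cartan invariants of such a block are at least $3$ \cite[Theorem I]{Sco95}, which excludes Theorem~\ref{thm:kaw}(a). So suppose that $B$ is a Kawata spin block of weight $2$, with $p$-bar core $\kappa$.

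We refer to \cite{Ols93} for the combinatorics of spin characters, and regard strict partitions as sets of positive integers. Containment of diagrams is written $\sigma\leq\lambda$. It means that, for every $x$, the partition $\lambda$ has at least as many parts $\geq x$ as $\sigma$. As $\chi(1)\neq\psi(1)$, the labels $\lambda_\chi$ and $\lambda_\psi$ are different. Spin characters whose label has $p$-bar weight at most $1$ lie in blocks with cyclic defect groups. Inducing or restricting their lattices, we deduce from the branching rule and Lemma~\ref{lem:split} that
\begin{equation}\label{eq:contain}
\sigma\leq\lambda_\chi\Rightarrow\sigma\leq\lambda_\psi\quad\text{and}\quad
\sigma\geq\lambda_\chi\Rightarrow\sigma\geq\lambda_\psi
\end{equation}
for every strict partition $\sigma$ of weight at most $1$.

Next we use character relations, as in \cite{BU01}. The character $\chi+\psi$ vanishes on all classes of cycle type $(p,\alpha)$ where $\alpha$ has odd parts. Spin characters with different labels are linearly independent on the classes with odd parts. So, by Morris's recursion formula, removing a $p$-bar from $\lambda_\chi$ or from $\lambda_\psi$ gives the same set of partitions. In weight $2$ this forces the two $p$-bar quotients to be $(2)$ and $(1^2)$, both on one pair of residues $\pm i$ with $1\leq i<p/2$. Let $c$ be the largest part of $\kappa$ congruent to $\pm i$ modulo $p$, if there is one. Then $\{\lambda_\chi,\lambda_\psi\}=\{\lambda,\mu\}$ is as in one of the three cases below. Every partition to which we apply \eqref{eq:contain} has weight at most $1$.

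\smallskip
\noindent\textsc{Case 1:} there is no such part, $\lambda=\kappa\cup\{i,2p-i\}$ and $\mu=\kappa\cup\{p-i,p+i\}$. Then $\kappa\cup\{2p-i\}$ is $\leq\lambda$ but not $\leq\mu$, and $\kappa\cup\{p-i,p\}$ is $\leq\mu$ but not $\leq\lambda$. This contradicts \eqref{eq:contain}.

\smallskip
\noindent\textsc{Case 2:} $c<p$, $\lambda=(\kappa\setminus\{c\})\cup\{c+2p\}$ and $\mu=\kappa\cup\{p-c,p+c\}$. Counting parts, we see that $\kappa\cup\{c+2p\}$ is $\geq\lambda$ but not $\geq\mu$, and that $\kappa\cup\{p\}$ is $\leq\mu$ but not $\leq\lambda$. This again contradicts \eqref{eq:contain}.

\smallskip
\noindent\textsc{Case 3:} $c>p$, $\lambda=(\kappa\setminus\{c\})\cup\{c+2p\}$ and $\mu=(\kappa\setminus\{c-p\})\cup\{c+p\}$. The core $\kappa\cup\{c+p\}$ is $\geq\mu$ but not $\geq\lambda$, so $\lambda_\chi=\lambda$. Let $k_1<\dots<k_m$ be the parts of $\kappa$, other than $c$, which exceed $c-p$.

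If $m=0$, the $p$-bars of $\lambda$ and $\mu$ both have leg length $0$. As $\lambda$ and $\mu$ have the same number of parts, Morris's formula shows that $\chi$ and $\psi$ take the same non-zero value on a class of type $(p,1^{l-p})$, which is impossible.

So $m\geq1$. As $\kappa$ is a core, each $k_j-p$ is either less than $c-p$ or is one of $k_1,\dots,k_{j-1}$. Hence $k_j<c+(j-1)p$. Therefore the partition
\[
\sigma=\{x\in\kappa\mid x\leq c-p\}\cup\{c,\,c+p,\dots,c+(m-1)p\}\cup\{c+(m+1)p\},
\]
which has weight $1$, satisfies $\sigma\geq\lambda$. But $\sigma$ has $m+1$ parts exceeding $c-p$, and $\mu$ has $m+2$. So $\sigma\not\geq\mu$, contradicting \eqref{eq:contain}.
\end{proof}

\section{Groups of Lie type in non-defining characteristic}

In this section $p\geq5$, and $\bG$ is a connected reductive group in characteristic different from $p$, with Steinberg endomorphism $F$, Weyl group $W$ and dual group $\bG^*$. We put $G=\bG^F$ and refer to \cite{GM20} for Deligne--Lusztig theory. We write $R_{\bT}(s)$ for the Deligne--Lusztig character attached to $s\in\bT^{*F}$, and $\cE(G,s)$ for a Lusztig series. If $s$ is a $p'$-element, $\cE_p(G,s)$ is the union of the $\cE(G,st)$ over the $p$-elements $t$ centralising $s$. It is a union of blocks, which are called unipotent if $s=1$.

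\subsection{Deligne--Lusztig characters}
If $t\in\bT^{*F}$ is a $p$-element, the character formula shows that $R_{\bT}(st)$ and $R_{\bT}(s)$ agree on $p$-regular elements. Hence
\begin{equation}\label{eq:DL}
\langle\Psi,R_{\bT}(st)\rangle=\langle\Psi,R_{\bT}(s)\rangle
\end{equation}
for every projective character $\Psi$. The regular character is a linear combination of Deligne--Lusztig characters. So every non-zero projective character with constituents in $\cE_p(G,s)$ has a constituent in $\cE(G,s)$.

For a unipotent character $\rho$, let $f_\rho(x)$ be its degree polynomial, $a_\rho$ its order of vanishing at $0$, and $A_\rho$ its degree. We write $|\bG|(x)$ for the order polynomial.

\begin{lem}\label{lem:aA}
Let $\rho,\rho'$ be unipotent characters such that $\rho+\rho'$ is projective. Let $\zeta$ be a root of unity such that $p$ divides $|\bT^F|$ for every $F$-stable maximal torus $\bT$ with $|\bT|(\zeta)=0$. Suppose that $|\bG|(x)$ vanishes at $\zeta$ to order $m$, and $f_\rho$ to order at most $m-2$. Then $f_\rho+f_{\rho'}$ vanishes at $\zeta$ to order at least $m$, and $a_\rho+A_\rho=a_{\rho'}+A_{\rho'}$.
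\end{lem}

\begin{proof}
By the definition of degree polynomials,
\begin{equation}\label{eq:deg}
f_\rho(x)=\frac1{|W|}\sum_{w\in W}\pm\langle\rho,R_{\bT_w}(1)\rangle\,\frac{|\bG|(x)_{x'}}{|\bT_w|(x)},
\end{equation}
with signs independent of $\rho$. If $|\bT_w|(\zeta)=0$, then \eqref{eq:DL} with $t\neq1$ gives $\langle\rho+\rho',R_{\bT_w}(1)\rangle=0$. This proves the first assertion. It follows that $R=f_{\rho'}/f_\rho$ satisfies $R(\zeta)=-1$ and $R'(\zeta)=0$. The non-zero zeros and poles of $R$ are roots of unity $\xi\neq\zeta$, for which $\mathrm{Re}(\zeta/(\zeta-\xi))=\frac12$. Thus
\[
0=\mathrm{Re}\,\frac{\zeta R'(\zeta)}{R(\zeta)}=\tfrac12(a_{\rho'}+A_{\rho'}-a_\rho-A_\rho).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:mixed}
Suppose that in a unipotent Kawata block $\{\chi,\psi\}=\{\rho,\rho'\}$, where $\rho$ is unipotent and $\rho'\in\cE(G,t)$ with $t\neq1$.
\begin{enumerate}[\rm(a)]
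\item If $\langle\rho,R_{\bT}(1)\rangle\neq0$, then every non-trivial $p$-element of $\bT^{*F}$ is conjugate to $t$.
\item If $\bM$ is a split Levi subgroup such that $\bM^F$ has cyclic Sylow $p$-subgroups, then ${}^*R^{\bG}_{\bM}(\rho')=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from \eqref{eq:DL}. If (b) fails, the projective character ${}^*R^{\bG}_{\bM}(\rho+\rho')$ is non-zero. It has a unipotent constituent, so ${}^*R^{\bG}_{\bM}(\rho)\neq0$ as well. Hence $\chi$ occurs in $R^{\bG}_{\bM}(\mu)$ for some $\mu\in\Irr(\bM^F)$. All constituents of $R^{\bG}_{\bM}(\mu)$ lie in one Lusztig series, so $\psi$ is not among them. This contradicts Lemma~\ref{lem:split}.
\end{proof}

\begin{lem}\label{lem:count}
Let $E$ be a finite subgroup of a maximal torus of a connected reductive group, and suppose that all non-trivial elements of $E$ are conjugate. Let $\Sigma$ be a set of roots stable under the Weyl group. Then each non-trivial linear character of $E$ is the restriction of the same number of elements of $\Sigma$.
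\end{lem}

\begin{proof}
Conjugate elements of a maximal torus are conjugate under the Weyl group. So the Brauer character of $\bigoplus_{\alpha\in\Sigma}\alpha|_E$ is constant on $E\setminus\{1\}$. It is therefore a linear combination of the trivial and the regular character.
\end{proof}

\subsection{Linear and unitary groups}
As usual, $\GL_n(-q)$ and $\SL_n(-q)$ denote unitary groups.

\begin{prop}\label{prop:A}
Let $\eps=\pm1$ and $p\mid\gcd(n,q-\eps)$. Then no quotient of $\SL_n(\eps q)$ by a central subgroup has a Kawata block.
\end{prop}

\begin{proof}
Put $N=\SL_n(\eps q)$, $Z=Z(N)_p$ and $G=\GL_n(\eps q)$, and identify $G$ with its dual. By Theorem~\ref{thm:known}(a) we may suppose that $N/Z$ has a Kawata block $b$. Inducing $\chi+\psi$ gives a multiplicity-free projective character $\Psi$ of $G/Z$. Its constituents form two orbits under multiplication by $\Irr(G/N)$, and this multiplication changes semisimple labels by scalars.

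Choose a $p'$-element $s$ such that $\Psi$ has a constituent in $\cE_p(G,s)$. Write $C_G(s)=\prod_{i=1}^r\GL_{m_i}((\eps q)^{d_i})$, $m=\sum m_i$ and $W_s=\prod\fS_{m_i}$. Parametrise the maximal tori $T_w$ of $C_G(s)$ by $w\in W_s$, so that $T_w$ has one cyclic factor for each of the $c(w)$ cycles of $w$. All these factors have order divisible by $p$. Call a $p$-element of $T_w$ \emph{admissible} if the corresponding linear character is trivial on $Z$. Let $A_w$ be the group of admissible elements modulo scalars. It is dual to $(T_w\cap N)_p/Z$ and has rank at least $c(w)-2$.

The group $A_1$ is not cyclic. This is clear if $m\geq4$. If $m\leq3$, then $T_1$ contains a Sylow $p$-subgroup of $C_G(s)$, so by \cite{FS82} a defect group of $b$ embeds in $(T_1\cap N)_p/Z$. For a transposition $w$, the torus $T_w$ may be chosen to contain the elements of $T_1$ whose two corresponding coordinates are equal. Therefore
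\begin{equation}\label{eq:Aw}
A_w\neq1\quad\text{if $w=1$, if $w$ is a transposition, or if $c(w)\geq3$.}
\end{equation}

We have $\cE(G,s)=\{\rho_\varphi\mid\varphi\in\Irr(W_s)\}$, where $\langle\rho_\varphi,R_{T_w}(s)\rangle=\pm\varphi(w)$ with a sign independent of $w$. Thus $f(w):=\langle\Psi,R_{T_w}(s)\rangle$ is a signed sum of those $\varphi$ for which $\rho_\varphi$ occurs in $\Psi$. As in \eqref{eq:DL}, $f(w)=\langle\Psi,R_{T_w}(st)\rangle$ for every admissible $t\in T_w$. All class functions on $G$ are uniform, so $f\neq0$.

\smallskip
\noindent\textsc{Claim.} $f(1)=0$.

Otherwise $\Psi$ meets $\cE(G,st)$ for every admissible $t\in T_1$. The labels in an orbit meeting $\cE(G,s)$ have scalar $p$-part, and there is only one other orbit. So all non-trivial elements of $A_1$ are conjugate in $\PGL_n$; in particular $A_1$ is elementary abelian. We find a subgroup $E\leq A_1$ of order $p^2$ on which the roots have at most $12$ different non-trivial restrictions. As $12<p^2-1$, this contradicts Lemma~\ref{lem:count}.

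If $m\geq4$, choose $E$ among the admissible elements $(t_1,t_2,t_3,1,\dots,1)$ with $t_j^p=1$. Their eigenvalues are $t_1,t_2,t_3,1$. Now let $m\leq3$ and let $t=(t_j)$ be admissible, so that $t^p$ is a scalar $z$. Put $\delta(t)=z^{(\eps q-1)/p}$. The eigenvalues of $t$ are the $t_j^{(\eps q)^i}=t_j\delta(t)^i$, and $\delta$ is a homomorphism from $A_1$ to the group of $p$-th roots of unity. Its kernel is non-trivial. Elements of the kernel have at most $3$ eigenvalues, and all other elements have at least $p$. So $\delta$ is trivial, the eigenvalues of $t$ are $t_1,\dots,t_m$, and any $E$ will do. This proves the claim.

\smallskip
Among the $T_w$, only $T_1$ has $m$ cyclic factors. So the members of one orbit which lie in $\cE(G,s)$ have the same non-zero multiplicity in $R_{T_1}(s)$. By the claim, both orbits therefore meet $\cE(G,s)$. Hence all constituents of $\Psi$ have labels with scalar $p$-part, and $f(w)=0$ for all $w$ as in \eqref{eq:Aw}. In particular $r\leq2$.

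If $r=2$, then $f$ is supported on the unique class with $c(w)=2$, and $m_1m_2\geq3$. So $f$ involves all $m_1m_2$ products of hook characters, among them the trivial character, the sign character and a third one. The corresponding $\rho_\varphi$ have three different degrees, as the powers of $q$ dividing these degrees differ. This is impossible with two orbits.

If $r=1$, non-conjugate elements $w$ give tori which are not conjugate in $G$. So each orbit meets $\cE(G,s)$ exactly once, and $f=\pm(\varphi^\alpha-\varphi^\beta)$ for partitions $\alpha\neq\beta$ of $m$. The characters $\varphi^\alpha$ and $\varphi^\beta$ agree at $1$ and on transpositions. This forces $m\geq5$, and shows that $\alpha$ and $\beta$ have the same sum of contents. The two characters also agree on all Young subgroups with at least three factors. If $\alpha$ and $\beta$ both had at least three rows, Young's rule would show that each dominates the other. So one of them has at most two rows, and the sum of contents is positive. Likewise one of them has at most two columns, and the sum of contents is negative. This is a contradiction.
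\end{proof}

\subsection{Unipotent blocks}
Here and in \S\ref{ss:all}, $F$ is a Frobenius endomorphism over $\mathbb F_q$. We write $\bG(q')$ for the finite group over $\mathbb F_{q'}$ with the same root datum and twist as $G=\bG(q)$.

\begin{thm}[{Eteve \cite[\S1.2.1]{Ete26}}]\label{thm:generic}
Let $\bG$ be of adjoint type. There is an integer $e$, depending on $\bG$, $p$ and $q$, such that for every prime power $q'\equiv q\pmod{p^e}$ the sums of the unipotent blocks of $k\bG(q)$ and of $k\bG(q')$ are Morita equivalent.
\end{thm}

\begin{thm}[{Brunat--Dudas--Taylor \cite[Theorem A]{BDT20}}]\label{thm:BDT}
Let $\bG$ be of adjoint type, and suppose that $p$ and the defining characteristic are good for $\bG$. Order the families of unipotent characters in any way such that $\mathcal F'$ comes after $\mathcal F$ whenever its unipotent support is strictly smaller in the closure order. Then the decomposition matrix of the unipotent characters is lower block triangular, and the diagonal blocks, one for each family, are identity matrices.
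\end{thm}

\begin{prop}\label{prop:unip}
Let $\bG$ be simple of adjoint type, let $p$ be good for $\bG$, and assume that $p\nmid|Z(\bG^*)^F|$. If $G$ has a unipotent Kawata block $B$, then $p=5$, $G=F_4(q)$ with $(q^2+1)_5=5$, and $B$ is the principal block.
\end{prop}

\begin{proof}
Let $d$ be the order of $q$ modulo $p$. We recall some facts from \cite[Theorems 3.2 and 5.24]{BMM93} and \cite[Proposition 2.2 and Theorem 4.4]{CE94}. The unipotent characters in $B$ are the constituents of $R^{\bG}_{\bL}(\lambda)$ for a $d$-cuspidal pair $(\bL,\lambda)$. Let $w$ be the multiplicity of the cyclotomic polynomial $\Phi_d$ in $|Z^\circ(\bL)|(x)$. The group $E=Z^\circ(\bL^*)^F_p$ is homocyclic of rank $w$ and exponent $\Phi_d(q)_p$, and $C^\circ_{\bG^*}(E)=\bL^*$. For each unipotent $\rho$ in $B$, the degree of ${}^*R^{\bG}_{\bL}(\rho)$ is non-zero and $\Phi_d^w$ divides $|\bG|(x)/f_\rho$. The defect groups of $B$ are cyclic if $w\leq1$. So here $w\geq2$.

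For $F_4$ and $d=4$, only the principal block has $w\geq2$. Thus it suffices to prove the assertions on $p$ and $G$. By Theorem~\ref{thm:generic} and Dirichlet's theorem, we may replace $q$ by a prime $q'>5$ which is $p$-adically close to $q$. So we may assume that the defining characteristic is good.

\smallskip
\noindent\textsc{Step 1.} \emph{The characters $\chi$ and $\psi$ are not both unipotent.}

Suppose they are. The reduction of $\chi$ is irreducible and occurs in that of $\psi$. Theorem~\ref{thm:BDT} holds for every admissible order, so the unipotent support of $\psi$ is strictly smaller than that of $\chi$. Now $a_\rho$ is the dimension of the Springer fibre over the unipotent support of $\rho$. Also $A_\rho+a_{\rho^*}$ is the number of positive roots, where $\rho^*$ is the Alvis--Curtis dual, and duality reverses the closure order on families (see \cite[\S1.3]{BDT20}). Hence $a_\chi<a_\psi$ and $A_\chi<A_\psi$. This contradicts Lemma~\ref{lem:aA}, applied to a root of $\Phi_d$.

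\smallskip
We are thus in the situation of Lemma~\ref{lem:mixed}. Since ${}^*R^{\bG}_{\bL}(\rho)$ has non-zero degree, $\langle\rho,R_{\bT}(1)\rangle\neq0$ for some maximal torus $\bT\leq\bL$. So all non-trivial elements of $E$ are conjugate to $t$. In particular $\Phi_d(q)_p=p$ and $|E|=p^w$.

\smallskip
\noindent\textsc{Step 2.} \emph{Either $p=5$, $d=4$ and $G$ is of type $F_4$, $E_6$, ${}^2E_6$ or $E_7$, or else $p=11$, $d\in\{5,10\}$ and $G$ is of type $E_8$.}

If $G$ is classical, then $E$ contains two non-trivial elements whose fixed spaces on the natural module have different dimensions, which is impossible. Indeed, if $\bG^{*F}=\SL_n(\eps q)$ with $p\mid q-\eps$, then $\bL^*$ is the diagonal torus and $n=w+1\geq3$. We take $\mathrm{diag}(\xi,\xi^{-1},1,\dots)$ and $\mathrm{diag}(\xi,\xi,\xi^{-2},1,\dots)$ with $\xi$ of order $p$. In all other cases $E$ is a product of $w$ cyclic groups acting on independent subspaces, and we take elements with one and with two non-trivial coordinates.

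So $G$ is of exceptional type, including ${}^3D_4$. We apply Lemma~\ref{lem:count} to the long roots of $\bG^*$, which span a sublattice of $p'$-index in the character lattice. Every non-trivial character of $E$ is the restriction of a root, and $p^w-1$ divides the number $\nu$ of long roots outside $\bL^*$. As $0<\nu\leq240$, we have $w\leq3$.

Suppose that $d\leq2$. By \cite[Table 1]{BMM93}, $\bL$ is then a torus in $G_2$ or ${}^3D_4$, or its root system is $B_2$ in $F_4$, $D_4$ in $E_6$ or $E_7$, or $E_6$ in $E_8$. The non-zero restrictions of the roots to the $\Phi_d$-part of $Z^\circ(\bL^*)$ form a system of type $A_2$, $BC_2$, $G_2$ or $C_3$. So there are at most $18<p^2-1$ of them, a contradiction.

Hence $d\geq3$. If $p=5$, then $d=4$ and $G$ is not of type $E_8$, which gives the first alternative. If $p\geq7$, then $w=2$ and $p^2-1\in\{48,120,168\}$. The centre of $\bL^*$ has dimension at least $4$. So $\nu\leq24$ in rank at most $4$, and $\nu$ lies in $[66,72]$, $[114,126]$ or $[216,240]$ in rank $6$, $7$ or $8$ respectively. This leaves $p=11$, or $p=7$ and $\nu=240$. In the second case $\bL$ is a torus of $E_8$ and $d\in\{3,6\}$, so $w=4$, a contradiction. In the first case $d\in\{5,10\}$, and $w=2$ forces rank $8$.

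\smallskip
\noindent\textsc{Step 3.} \emph{The group $G$ is of type $F_4$.}

The centraliser $\bC=C_{\bG^*}(t)$ is a Levi subgroup, and $\rho'$ corresponds under Lusztig induction to a unipotent character $\theta$ of $\bC^F$. Let $\bM^*$ be a split Levi subgroup containing $t$. By transitivity of Lusztig induction, ${}^*R^{\bC}_{\bC\cap\bM^*}(\theta)\neq0$ implies ${}^*R^{\bG}_{\bM}(\rho')\neq0$.

In types $E_6$, ${}^2E_6$ and $E_7$, the group $E$ is a Sylow $5$-subgroup, so all elements of order $5$ are conjugate. We may thus take $t$ in a split Levi subgroup $\bM^*$ of type $A_3$, ${}^2A_3$ and $A_3$ respectively, which has cyclic Sylow $5$-subgroups. The $4$-split Levi subgroup $\bC$ is of type ${}^2A_3$, $A_3$ and ${}^2D_4A_1$ respectively. All its unipotent characters lie in the principal series. So ${}^*R^{\bG}_{\bM}(\rho')\neq0$, contrary to Lemma~\ref{lem:mixed}(b).

In type $E_8$, the group $\bC$ has $240/12=20$ roots by Lemma~\ref{lem:count}, and is of type $A_4$ or ${}^2A_4$. It has no cuspidal unipotent character, so $\rho'$ is not cuspidal. All proper split Levi subgroups have cyclic Sylow $11$-subgroups, and Lemma~\ref{lem:mixed}(b) is contradicted again.
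\end{proof}

\subsection{Arbitrary blocks}\label{ss:all}

\begin{thm}[{Eteve \cite[\S1.3.2]{Ete25}}]\label{thm:jordan}
Suppose that $Z(\bG)$ is connected and that $p$ is not a torsion prime for $\bG^*$. Let $s\in\bG^{*F}$ be a semisimple $p'$-element, and let $(\bH,F)$ be dual to the connected group $C_{\bG^*}(s)$. Then the sum of the blocks of $kG$ in $\cE_p(G,s)$ is Morita equivalent to the sum of the unipotent blocks of $k\bH^F$.
\end{thm}

When $Z(\bG)$ is connected, the condition on $p$ holds whenever $p$ is good. If $C_{\bG^*}(s)$ is a Levi subgroup, the equivalence is due to Bonnaf\'e and Rouquier \cite{BR03}, and then holds for every Steinberg endomorphism.

\begin{prop}\label{prop:lie}
Let $\bG$ be simple and simply connected, with $p$ good for $\bG$. If a quotient of $G$ by a central subgroup has a Kawata block, then $p=5$ and $G=F_4(q)$ with $(q^2+1)_5=5$.
\end{prop}

\begin{proof}
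By Proposition~\ref{prop:A}, $Z(G)$ is a $p'$-group, so $G$ itself has a Kawata block. We first embed $\bG$ in a group $\tilde\bG$ with connected centre such that $p\nmid|\tilde\bG^F:G|$. In type ${}^3D_4$ take $\tilde\bG=\bG$. Otherwise take $\tilde\bG=\bG\times^{Z(\bG)}\bS$, where $\bS$ is an $F$-stable maximal torus of $\bG$ with $p\nmid|\bS^F|$. Such a torus exists. For split groups use the split torus if $p\nmid q-1$. If $p\mid q-1$, use a Coxeter torus, whose order is congruent modulo $p$ to the index of connection. For types ${}^2A_l$ and ${}^2E_6$ replace $q$ by $-q$. For ${}^2D_l$ use one of the tori of order $q^l+1$ and $(q^{l-1}+1)(q-1)$.

By Theorem~\ref{thm:red}(b), $\tilde\bG^F$ has a Kawata block. Theorem~\ref{thm:jordan} yields a unipotent Kawata block $B$ of a group $\bH^F$. This group has a normal subgroup $N$ with abelian quotient which is a central product of groups $N_i$. Here $N_i$ is a central quotient of $\bK_i^{F_i}$, with $\bK_i$ simple and simply connected and $F_i$ a Frobenius endomorphism. The prime $p$ is good for each $\bK_i$.

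If $B$ covered a block of defect zero of $N$, it would be Morita equivalent to a block of a solvable group, contrary to Theorem~\ref{thm:red}(c). Applying Theorem~\ref{thm:red}(a) twice, we find that some $N_i$ has a unipotent Kawata block. By Proposition~\ref{prop:A}, the centre of $\bK_i^{F_i}$ is a $p'$-group, so it acts trivially on this block. Moreover $N_i/Z(N_i)$ is normal of $p'$-index in the corresponding adjoint group. The latter has a unipotent Kawata block by Theorem~\ref{thm:red}(b). By Proposition~\ref{prop:unip}, $p=5$ and $\bK_i$ is of type $F_4$. This is possible only if $\bG$ is of type $F_4$ and $N_i\cong G$, and the result follows.
\end{proof}

\subsection{The large Ree groups}

\begin{prop}\label{prop:ree}
If $G={}^2F_4(q^2)$ has a Kawata block $B$, then $p=5$ and $(q^4+1)_5=5$.
\end{prop}

\begin{proof}
We use the description of tori and centralisers in \cite{Shi75}. As a Sylow $p$-subgroup $P$ is not cyclic, $p$ divides $\phi(q)$, where $\phi$ is $x^2-1$, $x^2+1$ or $x^2\pm\sqrt2x+1$. Then $P$ lies in a maximal torus $T\cong C_{\phi(q)}\times C_{\phi(q)}$, whose relative Weyl group has order $16$, $48$ or $96$ respectively. Every non-cyclic subgroup of $P$ has centraliser $T$. So $B$ has defect group $P$, and its characters have $p'$-degree by \cite[Theorem 1.1]{KM13}. Let $B$ lie in $\cE_p(G,s)$.

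Suppose that $s\neq1$. If $C_{\bG^*}(s)$ is a Levi subgroup, then its group of $F$-fixed points has cyclic Sylow $p$-subgroups or a non-trivial normal $p$-subgroup. This is excluded by \cite{BR03} and Theorem~\ref{thm:known}(a). Otherwise $C_{\bG^*}(s)^F\cong\SU_3(q^2)$ and $p\mid q^2+1$. The three characters in $\cE(G,s)$ have multiplicities $\pm\varphi(w)$ in $R_{T_w}(s)$, where $\varphi\in\Irr(\fS_3)$, $T_1=T$ and $|T_{(12)}|=q^4-1$. If both $\chi$ and $\psi$ lie in $\cE(G,s)$, then by \eqref{eq:DL} a signed sum of two different $\varphi$ vanishes at $1$ and at $(12)$, which is false. If only one does, then by \eqref{eq:DL} all non-trivial elements of $P$ are conjugate under $\fS_3$, which is also false.

So $s=1$. Let $\zeta$ be a root of $\phi$. The degree polynomials in \cite[\S13.9]{Car85} give the following non-zero values $f_\rho(\zeta)$, arranged by $a_\rho+A_\rho$.
\[
{\small
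\begin{array}{c|c|c|c|c|c|c|c}
\phi&0&12&16&24&32&36&48\\\hline
x^2-1&1&&1&2,2,2&1&&1\\
x^2+1&1&&-3&2,-2,-2,4&-3&&1\\
x^2\pm\sqrt2x+1&1&\pm2,\pm2&3&1,1,2,-2,-3,-3,-4,-4&3&\mp2,\mp2&1
\end{array}}
\]
Suppose that $\chi$ and $\psi$ are both unipotent. By Lemma~\ref{lem:aA} they give opposite entries in one box, so these are $2$ and $-2$ in the column $24$. In the last row, the sum of the two corresponding degree polynomials is $\frac12x^4(x^2-1)^2(x^4+1)(x^8-x^4+1)$. It has only a simple zero at $\zeta$, contrary to Lemma~\ref{lem:aA}.

In the second row, the entries $-2$ belong to cuspidal characters. The entry $2$ belongs to a principal series character $\rho$ attached to a two-dimensional representation of the dihedral group $W^F$. Let $\bM$ be a split Levi subgroup of type ${}^2B_2$. As $\bM^F$ is a $p'$-group, $R^{\bG}_{\bM}(1)$ and $R^{\bG}_{\bM}(\mathrm{St})$ are projective, and $\rho$ is their only common constituent in $B$. So $\rho$ occurs in two different projective indecomposable characters whose constituents all lie in the principal series. Hence $\rho=\psi$, and one of these two characters is $\chi_i+\psi$ for some $i$. By Lemma~\ref{lem:aA} again, the principal series character $\chi_i$ has entry $-2$, a contradiction.

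Thus exactly one of $\chi,\psi$ is unipotent. By \eqref{eq:deg} it occurs in $R_T(1)$, so all non-trivial elements of $P$ are conjugate by Lemma~\ref{lem:mixed}(a). Then $|P|=p^2$, and $p^2-1$ divides the order of the relative Weyl group. As $7$ divides neither $q^2+1$ nor $q^4+1$, we get $p=5$. Since $q^2$ is an odd power of $2$, the prime $5$ divides $q^4+1$, and $(q^4+1)_5=5$.
\end{proof}

\section{Quasi-simple groups and principal blocks}

\begin{proof}[Proof of Theorem~\ref{thm:qs}]
The order of $L/Z(L)$ is divisible by $p^2$. By the group orders and Schur multipliers in \cite{Atlas}, the sporadic groups and the exceptional covering groups of alternating groups and of groups of Lie type lead to (i) and (ii). The remaining covers of alternating groups are excluded by Proposition~\ref{prop:alt}.

In groups of Lie type in characteristic $p$, every block of positive defect has full defect, so Theorem~\ref{thm:known}(b) applies. The Suzuki groups and the groups ${}^2G_2(q^2)$ have cyclic Sylow $p$-subgroups. The groups ${}^2F_4(q^2)'$ are covered by Proposition~\ref{prop:ree} and Theorem~\ref{thm:red}(b). For all other groups of Lie type, either $p$ is bad, which is case (iv), or Proposition~\ref{prop:lie} applies.

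Finally, the principal $5$-block of $F_4(2)$ is a Kawata block \cite[\S4]{KMU01}. By Theorem~\ref{thm:generic} there is an $e$ such that $F_4(q)$ has a unipotent Kawata block whenever $q\equiv2\pmod{5^e}$. It is the principal block by Proposition~\ref{prop:unip}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Theorem~\ref{thm:red}(c) with Theorem~\ref{thm:qs}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:principal}]
In (b) we have $p\geq5$ by \cite[Theorem 5]{KMU00} and \cite[Theorem E]{KL19}. So let $p\geq5$ in both parts, and assume, as we may, that $O_{p'}(G)=1$. By Theorem~\ref{thm:known}(a), the socle of $G$ is a product $N=L_1\times\dots\times L_m$ of non-abelian simple groups of order divisible by $p$. Its principal block is a Kawata block by Theorem~\ref{thm:red}(a). By Proposition~\ref{prop:descent} this block has a non-projective simple module which is projective relative to every $L_i$. Hence $m=1$, and (a) follows from Theorem~\ref{thm:qs}.

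Suppose that the Sylow $p$-subgroups of $G$ are abelian. They are then the vertices of all simple modules in the principal block \cite[3.7 Corollary]{Kno79}. One of these modules is relatively $N$-projective by Proposition~\ref{prop:descent}, so $N=O^{p'}(G)$. The Sylow $5$-subgroups of $E_8(q)$ are not abelian. The sporadic groups with non-cyclic abelian Sylow $p$-subgroups for $p\geq5$ are exactly those listed.
\end{proof}

\begin{thebibliography}{BMM93}

\bibitem[Atlas]{Atlas}
J.H.~Conway, R.T.~Curtis, S.P.~Norton, R.A.~Parker and R.A.~Wilson, \emph{Atlas of Finite Groups}, Clarendon Press, Oxford, 1985.

\bibitem[BU01]{BU01}
C.~Bessenrodt and K.~Uno, \emph{Character relations and simple modules in the Auslander--Reiten graph of the symmetric and alternating groups and their covering groups}, Algebr. Represent. Theory \textbf{4} (2001), 445--468.

\bibitem[BR03]{BR03}
C.~Bonnaf\'e and R.~Rouquier, \emph{Cat\'egories d\'eriv\'ees et vari\'et\'es de Deligne--Lusztig}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{97} (2003), 1--59.

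\bibitem[BMM93]{BMM93}
M.~Brou\'e, G.~Malle and J.~Michel, \emph{Generic blocks of finite reductive groups}, Ast\'erisque \textbf{212} (1993), 7--92.

\bibitem[BDT20]{BDT20}
O.~Brunat, O.~Dudas and J.~Taylor, \emph{Unitriangular shape of decomposition matrices of unipotent blocks}, Ann. of Math. (2) \textbf{192} (2020), 583--663.

\bibitem[CE94]{CE94}
M.~Cabanes and M.~Enguehard, \emph{On unipotent blocks and their ordinary characters}, Invent. Math. \textbf{117} (1994), 149--164.

\bibitem[Car85]{Car85}
R.W.~Carter, \emph{Finite Groups of Lie Type: Conjugacy Classes and Complex Characters}, Wiley, 1985.

\bibitem[Erd77]{Erd77}
K.~Erdmann, \emph{Blocks and simple modules with cyclic vertices}, Bull. London Math. Soc. \textbf{9} (1977), 216--218.

\bibitem[Erd95]{Erd95}
K.~Erdmann, \emph{On Auslander--Reiten components for group algebras}, J. Pure Appl. Algebra \textbf{104} (1995), 149--160.

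\bibitem[Ete25]{Ete25}
A.~Eteve, \emph{Jordan decomposition, categorical traces and Deligne--Lusztig theory}, preprint, arXiv:2501.04113.

\bibitem[Ete26]{Ete26}
A.~Eteve, \emph{Generic unipotent representations of finite reductive groups}, preprint, arXiv:2611.16014.

\bibitem[FS82]{FS82}
P.~Fong and B.~Srinivasan, \emph{The blocks of finite general linear and unitary groups}, Invent. Math. \textbf{69} (1982), 109--153.

\bibitem[GM20]{GM20}
M.~Geck and G.~Malle, \emph{The Character Theory of Finite Groups of Lie Type: A Guided Tour}, Cambridge University Press, 2020.

\bibitem[Kaw97]{Kaw97}
S.~Kawata, \emph{On Auslander--Reiten components and simple modules for finite group algebras}, Osaka J. Math. \textbf{34} (1997), 681--688.

\bibitem[KMU00]{KMU00}
S.~Kawata, G.O.~Michler and K.~Uno, \emph{On simple modules in the Auslander--Reiten components of finite groups}, Math. Z. \textbf{234} (2000), 375--398.

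\bibitem[KMU01]{KMU01}
S.~Kawata, G.O.~Michler and K.~Uno, \emph{On Auslander--Reiten components and simple modules for finite groups of Lie type}, Osaka J. Math. \textbf{38} (2001), 21--26.

\bibitem[KM13]{KM13}
R.~Kessar and G.~Malle, \emph{Quasi-isolated blocks and Brauer's height zero conjecture}, Ann. of Math. (2) \textbf{178} (2013), 321--384.

\bibitem[Kn\"o79]{Kno79}
R.~Kn\"orr, \emph{On the vertices of irreducible modules}, Ann. of Math. (2) \textbf{110} (1979), 487--499.

\bibitem[KL19]{KL19}
S.~Koshitani and C.~Lassueur, \emph{Simple modules in the Auslander--Reiten quiver of principal blocks with abelian defect groups}, Nagoya Math. J. \textbf{235} (2019), 58--85; arXiv:1702.05440.

\bibitem[Ols93]{Ols93}
J.B.~Olsson, \emph{Combinatorics and Representations of Finite Groups}, Vorlesungen aus dem Fachbereich Mathematik der Universit\"at Essen \textbf{20}, 1993.

\bibitem[Sco95]{Sco95}
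J.~Scopes, \emph{Symmetric group blocks of defect two}, Quart. J. Math. Oxford (2) \textbf{46} (1995), 201--234.

\bibitem[Shi75]{Shi75}
K.~Shinoda, \emph{The conjugacy classes of the finite Ree groups of type $(F_4)$}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{22} (1975), 1--15.

\end{thebibliography}

\end{document}
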